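\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\begin{document}

\title{The Holomorphic Type and Automorphism Group of the Finston--Maubach Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finston and Maubach found factorial affine threefolds $X_{n,m}$, $m,n\geq2$, which are pairwise nonisomorphic and have isomorphic cylinders. These threefolds are shown to be all biholomorphic, as are most other principal $G_a$ bundles over the same punctured surface. When the surface is smoothed they become pairwise nonbiholomorphic. The holomorphic automorphisms are described in both cases.
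\end{abstract}

\section{Introduction}

Two complex affine varieties with isomorphic cylinders need not be isomorphic, and one may ask whether they can be told apart as complex manifolds. The Danielewski surfaces are not even homeomorphic \cite{Da,Fi}. At the other extreme, the contractible counterexamples to cancellation of Dubouloz, Moser-Jauslin and Poloni are biholomorphic \cite{DMP}. We consider the factorial counterexamples of Finston and Maubach \cite{FM}.

Let $a,b,c$ be pairwise relatively prime positive integers and let $\lambda\in\C$. For $m,n\geq1$ put
\[
S=\{x^a+y^b+z^c+\lambda=0\}\subset\C^3,\qquad
X_{n,m}=\{x^mu-y^nv=1\}\subset S\times\C^2 .
\]
The derivation $E=y^n\partial_u+x^m\partial_v$ makes $X_{n,m}$ a principal $G_a$ bundle over $S^*=S\setminus\{x=y=0\}$. Since $G_a$ bundles over affine varieties are trivial, the fiber product of two of these threefolds over $S^*$ is the cylinder over each of them. Thus all the cylinders $X_{n,m}\times\C$ are isomorphic.

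For $\lambda=0$ and
\begin{equation}\label{hyp}
\frac1a+\frac1b+\frac1c<1,
\end{equation}
Finston and Maubach, whose standing assumption is $m,n\geq2$, proved that the algebraic automorphism group of $X_{n,m}$ is $\C^*\ltimes\C[S]$ and that the $X_{n,m}$ are pairwise nonisomorphic. Dubouloz and Finston \cite{DF} and Dubouloz \cite{Du} explained this by the logarithmic Kodaira dimension of $S^*$ and treated more general bundles. Over the punctured plane, \cite{DF} also gives a pair of nonisomorphic total spaces which are biholomorphic, because their cocycles differ by a holomorphic unit. The cocycles of two different $X_{n,m}$ are never related in this way. Nevertheless:

\begin{theorem}\label{main}
\begin{enumerate}
\item If $\lambda=0$, all the $X_{n,m}$ with $(n,m)\neq(1,1)$ are biholomorphic.
\item If $\lambda\neq0$ and (\ref{hyp}) holds, then $X_{n,m}$ and $X_{n',m'}$ are biholomorphic only when $(n,m)=(n',m')$.
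\end{enumerate}
\end{theorem}

The automorphism groups show the same contrast (Theorem \ref{aut}). Under (\ref{hyp}), the holomorphic automorphisms form an explicit solvable group when $\lambda\neq0$. When $\lambda=0$ they preserve a fibration over $\PP^1$, and the threefold has the density property along its fibers.

The first assertion of Theorem \ref{main} is proved over graded domains of any dimension (Theorem \ref{general}). It also extends to all nontrivial homogeneous $G_a$ bundles over $S^*$ outside finitely many degrees, and to sufficiently general inhomogeneous ones (Theorem \ref{bundles}). Consequently the complex manifold $X_{2,2}$ carries arbitrarily large families of factorial counterexamples to cancellation. We do not classify all the bundles. In particular, the type of $X_{1,1}$ for $\lambda=0$ remains open under (\ref{hyp}).

We view a $G_a$ bundle as an affine modification of $S\times\C$ in the sense of Kaliman and Zaidenberg \cite{KZ}, and move its nonreduced center. The idea of lifting automorphisms from a nonreduced divisor comes from van den Essen, Maubach and V\'en\'ereau \cite{EMV}, and was applied to centers of modifications in \cite{DMP}. Here algebraic lifts do not exist in general. We construct holomorphic ones from vector fields of the kind used by Anders\'en and Lempert \cite{AL} and Varolin \cite{Va}. For $\lambda\neq0$ we use Sakai's theorems, as Zaidenberg did for analytic cancellation \cite{Za}.

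\section{Complete Vector Fields}

In this section $R=\bigoplus_{i\geq0}R_i$ is any finitely generated graded domain with $R_0=\C$, and $S=\mathrm{Spec}\,R$ carries the corresponding $\C^*$ action. Let $B=R[u]$ be the coordinate ring of $S\times\C$. Let $H$ be the derivation of $B$ with $Hu=0$ and $Hr=ir$ for $r\in R_i$. For a proper homogeneous ideal $\mathfrak b$ of $R$ put
\[
L(\mathfrak b)=\mathfrak bB\cdot H+\mathfrak bB\cdot\partial_u .
\]

\begin{definition}
The elementary fields of $L(\mathfrak b)$ are the fields $r\partial_u$ and
\[
\delta_{r,j,\tau}=r(u-\tau)^j\bigl(jH-i(u-\tau)\partial_u\bigr),
\]
where $r\in\mathfrak b\cap R_i$, $i>0$, $j\geq0$ and $\tau\in\C$.
\end{definition}

Elementary fields are complete. Indeed, $\delta_{r,j,\tau}$ kills $I=r(u-\tau)^j$, so its flow is
\begin{equation}\label{flow}
(s,u)\mapsto\bigl(\exp(tjI)\cdot s,\ \tau+\exp(-tiI)(u-\tau)\bigr),\qquad t\in\C .
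\end{equation}

\begin{lemma}\label{span}
$L(\mathfrak b)$ is spanned over $\C$ by its elementary fields.
\end{lemma}

\begin{proof}
The field $\delta_{r,j+1,\tau}$ is a polynomial in $\tau$, so the span contains its coefficients. The coefficient of $-\tau$ is
\[
r\bigl((j+1)^2u^jH-i(j+2)u^{j+1}\partial_u\bigr).
\]
Subtracting $(j+2)\delta_{r,j,0}$ leaves $ru^jH$. Since $i\neq0$, we then obtain $ru^{j+1}\partial_u$ from $\delta_{r,j,0}$. Finally, $r\partial_u$ is elementary.
\end{proof}

\begin{lemma}\label{lift}
Let $g\in R$ be nonzero and homogeneous of positive degree. Let $\mathfrak a=\sqrt{gR}$ and $\phi\in\mathfrak aB$. There is a finite composition $\Psi$ of flows of elementary fields such that
\[
\Psi^*r\equiv r\quad(r\in R),\qquad \Psi^*u\equiv u+\phi
\]
modulo holomorphic multiples of $g$.
\end{lemma}

\begin{proof}
Choose $N$ with $\mathfrak a^N\subset gR$. The fields in $L(\mathfrak a^k)$, $k\geq1$, preserve $gB$ and map $\mathfrak a^lB$ into $\mathfrak a^{k+l}B$. Let $\mathfrak n_k$ be their image among the derivations of $\bar B=B/gB$. Then $[\mathfrak n_k,\mathfrak n_l]\subset\mathfrak n_{k+l}$, and any product of $N$ elements of $\mathfrak n_1$ is zero.

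Let $\sigma$ be the $R$-algebra endomorphism of $\bar B$ with $\sigma(u)=u+\phi$. The map $\sigma-1$ is $R$-linear with image in $\mathfrak a\bar B$, hence nilpotent. So $\log\sigma$ is an $R$-derivation sending $u$ into $\mathfrak a\bar B$, and $\sigma\in\exp\mathfrak n_1$.

By Lemma \ref{span}, any $\delta\in\mathfrak n_k$ is a sum of images $\delta_1,\dots,\delta_l$ of elementary fields of $L(\mathfrak a^k)$. The Campbell--Hausdorff formula gives
\[
\exp\delta=\exp\delta_1\cdots\exp\delta_l\,\exp\delta',\qquad\delta'\in\mathfrak n_{k+1}.
\]
Since $\mathfrak n_N=0$, it follows that $\sigma$ is a finite product of exponentials of elementary fields of $L(\mathfrak a)$.

Let $\delta$ be one of these fields and $\Psi_t$ its flow. For $\beta\in B$, Taylor's formula reads
\[
\Psi_1^*\beta=\sum_{j<N}\frac{\delta^j\beta}{j!}
+\int_0^1\frac{(1-t)^{N-1}}{(N-1)!}\,\Psi_t^*(\delta^N\beta)\,dt .
\]
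Here $\delta^N\beta\in gB$, and $\Psi_t^*g$ is $g$ times a holomorphic unit by (\ref{flow}). Thus $\Psi_1$ preserves the ideal generated by $g$ and induces $\exp\delta$ modulo that ideal. Composing these flows gives $\Psi$.
\end{proof}

\begin{notation}
Let $f,g\in R$ be nonzero and homogeneous of positive degree. For $\rho\in R_{fg}$, denote by $X[\rho]$ the $G_a$ bundle over $S_f\cup S_g$ obtained by gluing $S_f\times\C$ and $S_g\times\C$, with fiber coordinates $w$ and $w'$, by $w'=w+\rho$. Write $\rho\sim\rho'$ if there is a biholomorphism $X[\rho]\to X[\rho']$ under which each point and its image lie over the same $\C^*$ orbit in $S$.
\end{notation}

Exchanging $f$ and $g$ only changes the sign of the fiber coordinates, so it does not affect this equivalence relation.

\begin{proposition}\label{move}
Let $h\in R_f$, and let $\phi(u)$ be a polynomial with coefficients in $\sqrt{gR}$. Then
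\[
\frac hg\sim\frac{h+\phi(h)}g .
\]
\end{proposition}

\begin{proof}
Put $h'=h+\phi(h)$, and let $\Psi$ be as in Lemma \ref{lift}, with components $\Psi_S$ and $\Psi_u$. By (\ref{flow}), the point $\Psi_S(s,u)$ lies in the orbit of $s$, and $\Psi^*$ multiplies $f$ and $g$ by holomorphic units.

In both bundles, identify the chart over $S_g$ with the open set $g\neq0$ of $S\times\C$ by setting $u=gw'$. Then $\Psi$ is a biholomorphism between these charts. On the charts over $S_f$ we have $u=gw+h$ and $u=gw+h'$ respectively, so in these charts $\Psi$ is given by
\[
(s,w)\mapsto\Bigl(\Psi_S,\ \frac{\Psi_u-h'\circ\Psi_S}{g\circ\Psi_S}\Bigr),
\]
evaluated at $(s,gw+h)$. Modulo $g$, the numerator is $h+\phi(h)-h'=0$. The denominator is $g$ times a unit. So the map extends holomorphically to all of $X[h/g]$.

Modulo $g$, the automorphism $\Psi^{-1}$ is the identity on $R$ and carries the section $u=h'$ to the section $u=h$. The same argument therefore extends it to $X[h'/g]$. The two extensions are mutually inverse on a dense set, hence everywhere.
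\end{proof}

\begin{theorem}\label{general}
Let $f,g\in R$ be nonzero and homogeneous of positive degree. The varieties
\[
\{f^mu-g^nv=1\}\subset S\times\C^2,\qquad m,n\geq1,\quad(m,n)\neq(1,1),
\]
are all biholomorphic. The biholomorphisms can be chosen so that each point and its image lie over the same $\C^*$ orbit in $S$.
\end{theorem}

\begin{proof}
The coordinates $w=v/f^m$ and $w'=u/g^n$ identify this variety with $X[f^{-m}g^{-n}]$. Suppose that $n\geq2$ and $M>m$. We claim that
\[
\frac1{f^mg^n}\ \sim\ \frac1{f^mg^n}+\frac1{f^Mg}\ \sim\ \frac1{f^Mg}.
\]
For the first equivalence, apply Proposition \ref{move} with denominator $g^n$, with $h=f^{-m}$ and $\phi=g^{n-1}f^{M(m-1)}u^M$. For the second, apply it with denominator $f^M$, with $h=g^{-1}$ and $\phi=f^{M-m}u^n$.

Taking $M$ large, we see that any two pairs with $n\geq2$ are equivalent. By symmetry, $(m,1)$ is equivalent to $(1,2)$ whenever $m\geq2$.
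\end{proof}

For $\lambda=0$ the ring $\C[x,y,z]$ of the introduction is graded by the weights $bc,ac,ab$. Taking $f=x$ and $g=y$ proves the first part of Theorem \ref{main}.

\section{The Automorphism Group}

From now on $S$ is the surface of the introduction, $R=\C[S]$ and $e=abc$. We write $\OO$ for holomorphic functions. In this section (\ref{hyp}) is assumed, so $a,b,c$ are distinct and at least $2$.

Suppose first that $\lambda=0$. The fibers of $\pi=(x^a:y^b):S^*\to\PP^1$ are the $\C^*$ orbits. Three of them, given by $x=0$, $y=0$ and $z=0$, have multiplicities $a,b,c$, and the others are reduced. We also write $\pi$ for the induced map on $X_{n,m}$. A vector field is called \emph{vertical} if it is tangent to the fibers of $\pi$.

\begin{lemma}\label{fibers}
Every holomorphic map $\gamma:\C\to S^*$ has its image in an orbit. Every holomorphic automorphism $\Phi$ of $X_{n,m}$ satisfies $\pi\circ\Phi=\pi$.
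\end{lemma}

\begin{proof}
The meromorphic function $\pi\circ\gamma$ takes three values only with multiplicities at least $a,b,c$. If it were nonconstant, Nevanlinna's ramification theorem \cite[Chapter 2]{Ha} would give $(1-\frac1a)+(1-\frac1b)+(1-\frac1c)\leq2$, contrary to (\ref{hyp}).

Each reduced fiber of $\pi$ in $X_{n,m}$ is isomorphic to $\C^*\times\C$. Hence $\Phi$ permutes the fibers, and $\pi\circ\Phi=\sigma\circ\pi$ for a bijection $\sigma$ of $\PP^1$. This bijection is continuous because $\pi$ is open, and it is holomorphic outside three points. So it is a M\"obius transformation. It preserves the multiplicities of the fibers, hence fixes three points and is the identity.
\end{proof}

\begin{proposition}\label{density}
Let $\lambda=0$ and $(n,m)\neq(1,1)$. The Lie algebra $\mathfrak g$ generated by the complete holomorphic vector fields on $X_{n,m}$ is dense in the space of vertical holomorphic fields.
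\end{proposition}

\begin{proof}
Complete fields are vertical by Lemma \ref{fibers}. The biholomorphisms of Theorem \ref{general} commute with $\pi$, so we may work on the threefold $X$ given by $x^au-y^bv=1$. Let $A=\C[X]$, and let $\Theta$ be the Euler field of the grading of $A$ in which $u$ and $v$ have degree $-e$. The fields $\Theta$ and $E$ are independent at every point and form a basis of the vertical fields over $\OO(X)$. Since $A$ is dense in $\OO(X)$, it suffices to prove $AE+A\Theta\subset\mathfrak g$.

Let $\ell$ be a nonzero linear combination of $u$ and $v$ with constant coefficients, and let $g=E\ell\in R_e$. After a linear change of $u,v$, the equation of $X$ becomes $f\ell-g\ell'=1$ with $f\in R_e$. Thus $X=X[1/fg]$, and $\ell$ plays the role of $u$ in the proof of Proposition \ref{move}. The fields $g\partial_u$ and $gH$ on $S\times\C$ correspond to $E$ and $g\Theta+e\ell E$.

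The flows of the elementary fields of $L(gR)$ are the identity modulo $g$. They extend to $X$ by the argument of Proposition \ref{move}, with time as a parameter. Lemma \ref{span} now gives
\[
R[\ell]\,E+R[\ell]\,g\Theta\subset\mathfrak g .
\]
As $\ell$ varies, the rings $R[\ell]$ span $A$. Hence $AE\subset\mathfrak g$. For $\psi\in A$,
\[
[\psi E,\ell g\Theta]\equiv\psi g^2\Theta\pmod{AE}.
\]
Taking $\ell=v$ and $\ell=u$, we obtain $x^{2a}A\Theta+y^{2b}A\Theta\subset\mathfrak g$. The left side equals $A\Theta$, because $x$ and $y$ generate the unit ideal of $A$.
\end{proof}

Now let $\lambda\neq0$, so that $S$ is smooth. Recall that a regular $k$-canonical form on $S$ is \emph{logarithmic} if it has poles of order at most $k$ along the boundary of a smooth completion with simple normal crossings. This does not depend on the completion. We use the following results.

\begin{theorem}[Sakai \cite{Sa}; see also \cite{Za}]\label{sakai}
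Let $Y$ be a smooth quasiprojective surface of logarithmic Kodaira dimension $2$, and let $\Delta$ be a disc. Every holomorphic map $\C\times\Delta\to Y$ has identically vanishing Jacobian, and every holomorphic automorphism of $Y$ is algebraic.
\end{theorem}

For $r\in R$, let $\deg r$ be the least degree of a polynomial representing $r$, for the weights $bc,ac,ab$. The associated graded ring is the domain $\C[X,Y,Z]/(X^a+Y^b+Z^c)$. So $R^*=\C^*$, and $-\deg$ is a valuation with value group $\mathbb Z$ and residue field $\C(y^b/x^a)$. It is therefore the order along a boundary curve $C$ of a suitable completion. Put
\[
\kappa=abc-ab-bc-ca>0,\qquad
\omega=\frac{dx\wedge dy}{z^{c-1}}=\frac{xyz}{z^c}\,\frac{dx}x\wedge\frac{dy}y .
\]
The form $\omega$ is regular and nowhere zero on $S$. Up to constants, it is also given by the two analogous expressions with $x^a$ or $y^b$ in the denominator.

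\begin{lemma}\label{log}
For $0\neq r\in R$ and $k\geq1$, the form $r\omega^k$ is logarithmic if and only if $\deg r\leq k\kappa$. In particular $S$ has logarithmic Kodaira dimension $2$.
\end{lemma}

\begin{proof}
Fix a boundary curve, and let $M>0$ be the largest of the pole orders of $x^a,y^b,z^c$ along it. By symmetry we may assume that $z^c$ attains it. Then $r$ has order at least $-M\deg r/e$, and $xyz/z^c$ has order at least $M\kappa/e$. The form $\frac{dx}x\wedge\frac{dy}y$ has at most a simple pole. So $r\omega^k$ has order at least
\[
-k+\frac Me\,(k\kappa-\deg r).
\]
Along $C$ we have $M=e$ and equality holds. Indeed, $x$ has a pole along $C$ and $y^b/x^a$ is nonconstant on $C$, so $\frac{dx}x\wedge\frac{dy}y$ has exactly a simple pole. This proves the equivalence. For large $k$ the forms $\omega^k,x\omega^k,y\omega^k,z\omega^k$ are logarithmic, which gives the last assertion.
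\end{proof}

Isomorphisms between surfaces of this kind are studied in \cite{CH}. The case needed here has a short direct proof.

\begin{proposition}\label{autS}
For $\lambda\neq0$, the holomorphic automorphisms of $S$ are the maps $(x,y,z)\mapsto(t^{bc}x,t^{ac}y,t^{ab}z)$ with $t^e=1$.
\end{proposition}

\begin{proof}
An automorphism $\varphi$ is algebraic by Theorem \ref{sakai}, so it multiplies $\omega$ by a constant. Applying Lemma \ref{log} to $r^\kappa$, we see that $\deg\varphi^*r=\deg r$ for all $r$. We may assume $a<b<c$. Then
\[
\varphi^*x=\alpha x+p(y,z),\qquad\varphi^*y=\beta y+q(z),\qquad\varphi^*z=\gamma z+\gamma_0,
\]
where the right sides have weighted degrees $bc,ac,ab$. The constants $\alpha,\beta,\gamma$ are nonzero, since $a\nmid bc$ and $b\nmid c$. The polynomial
\[
(\alpha X+p(Y,Z))^a+(\beta Y+q(Z))^b+(\gamma Z+\gamma_0)^c+\lambda
\]
has weighted degree at most $e$ and is divisible by $X^a+Y^b+Z^c+\lambda$, so it is a constant multiple of it. The coefficients of $X^{a-1}$, $Y^{b-1}$ and $Z^{c-1}$ give in turn $p=0$, $q=0$ and $\gamma_0=0$. Comparing constant terms then gives $\alpha^a=\beta^b=\gamma^c=1$.
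\end{proof}

These automorphisms lift to $X_{n,m}$ by
\begin{equation}\label{torus}
(x,y,z,u,v)\mapsto(t^{bc}x,\,t^{ac}y,\,t^{ab}z,\,t^{-mbc}u,\,t^{-nac}v).
\end{equation}

\begin{lemma}\label{descent}
For $\lambda\neq0$, any biholomorphism $\Phi:X_{n,m}\to X_{n',m'}$ becomes a map over $S$ after composition with one of the maps (\ref{torus}), where $t^e=1$.
\end{lemma}

\begin{proof}
Let $\psi:X_{n,m}\to S$ be $\Phi$ followed by the projection. It is a submersion. Suppose that $d\psi(E)\neq0$ at some point. Then there is a disc $\gamma:\Delta\to X_{n,m}$ through that point for which $(t,\zeta)\mapsto\psi(\exp(tE)\gamma(\zeta))$ has nonzero Jacobian. This contradicts Theorem \ref{sakai}. So $\Phi$, and likewise $\Phi^{-1}$, descends to $S^*$. The resulting automorphism extends over the finite set $S\setminus S^*$ by Hartogs' theorem, and Proposition \ref{autS} applies.
\end{proof}

\begin{lemma}\label{linear}
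A function $\ell\in\OO(X_{n,m})$ satisfies $E^2\ell=0$ if and only if $\ell=\alpha u+\beta v$ with $\alpha,\beta\in\OO(S)$.
\end{lemma}

\begin{proof}
If $E^2\ell=0$, then $E$ kills $\alpha=x^m\ell-vE\ell$ and $\beta=uE\ell-y^n\ell$. So these lie in $\OO(S^*)=\OO(S)$, and $\alpha u+\beta v=\ell$. The converse is clear.
\end{proof}

A holomorphic automorphism over $S$ moves each point along the flow of $E$ for a time $\ell\in\OO(X_{n,m})$. Automorphisms of $\C$ are affine, so the conditions on $\ell$ are that $E^2\ell=0$ and that $1+E\ell$ have no zero. We have now proved:

\begin{theorem}\label{aut}
Assume (\ref{hyp}).
\begin{enumerate}
\item Let $\lambda=0$ and $(n,m)\neq(1,1)$. Every holomorphic automorphism of $X_{n,m}$ preserves each fiber of $\pi$. The complete holomorphic vector fields generate a dense Lie subalgebra of the holomorphic fields tangent to these fibers.
\item Let $\lambda\neq0$. The holomorphic automorphism group of $X_{n,m}$ is $\mathbb Z/e\ltimes\mathcal G$. The cyclic group acts by (\ref{torus}), and the metabelian group $\mathcal G$ consists of the maps
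\[
(x,y,z,u,v)\mapsto\bigl(x,y,z,\ u+y^n(\alpha u+\beta v),\ v+x^m(\alpha u+\beta v)\bigr),
\]
where $\alpha,\beta\in\OO(S)$ and $1+\alpha y^n+\beta x^m$ has no zero.
\end{enumerate}
\end{theorem}

\section{Examples}

The first example completes the proof of Theorem \ref{main}.

\begin{example}
Let $\lambda\neq0$ and assume (\ref{hyp}). The threefolds $X_{n,m}$, $m,n\geq1$, have isomorphic cylinders and are pairwise nonbiholomorphic. They are factorial if $a,b,c$ are primes.
\end{example}

\begin{proof}
Suppose that $X_{n,m}$ and $X_{n',m'}$ are biholomorphic. By Lemma \ref{descent} they are biholomorphic over $S$. Such a map is affine on the fibers, so it carries $E$ to the corresponding field $E'$ times a unit of $\OO(S)$. Hence it identifies the ideals $E(\ker E^2)$ and $E'(\ker E'^2)$ of $\OO(S)$. By Lemma \ref{linear} these are $(x^m,y^n)$ and $(x^{m'},y^{n'})$. Since $x,y$ are local coordinates at the points of $S\setminus S^*$, we get $m=m'$ and $n=n'$.

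For factoriality, note that $\mathrm{Pic}\,X_{n,m}=\mathrm{Pic}\,S^*=\mathrm{Pic}\,S$. By the Pham--Brieskorn theorem \cite[\S9]{Mi}, $S$ is simply connected and $H^2(S,\mathbb Z)$ is free. Moreover, the eigenvalues on $H^2$ of a generator of $\mathbb Z/e$ are the products of a nontrivial $a$th, $b$th and $c$th root of unity. For primes $a,b,c$ these are the primitive $e$th roots of unity, each occurring once. So $H^2(S,\mathbb Q)$ is an irreducible representation.

Since $S$ is simply connected, $\mathrm{Pic}\,S$ embeds in $H^2(S,\mathbb Z)$. Its rational span is a subrepresentation of Hodge type $(1,1)$. It is a proper one, because the logarithmic form $\omega$ gives a nonzero class in $F^2H^2(S,\C)$ \cite{De}. Thus $\mathrm{Pic}\,S=0$.
\end{proof}

For the rest of the paper $\lambda=0$, and (\ref{hyp}) is assumed only where stated. The graded ring $R$ is factorial, by Samuel's theorem. Algebraic $G_a$ bundles $X_\xi$ over $S^*$ are classified by the graded $R$-module $\HH=H^1(S^*,\OO^{\rm alg})$. For any relatively prime nonconstant homogeneous $f,g$ we have
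\[
\HH=R_{fg}/(R_f+R_g).
\]
We write $[\rho]$ for the class of $\rho$, and use $\sim$ for classes as well as cocycles.

\begin{lemma}\label{crit}
Let $\xi=[h/g]$ with $h\in R_f$, and let $p$ be a prime with $p^2\mid g$. Suppose that the image $\bar h$ of $h$ in $(R/p)_f$ has a nonzero component of negative degree. Then $X_\xi$ is biholomorphic to $X_{2,2}$.
\end{lemma}

\begin{proof}
The normalization of the graded ring $R/p$ is $\C[\tau]$, with $\deg\tau>0$. We have $(R/p)_f=\C[\tau^{\pm1}]$, and $\tau^k\C[\tau]\subset R/p$ for some $k$. By hypothesis $\C[\tau][\bar h]=\C[\tau^{\pm1}]$. Multiplying by $\tau^k$ gives
\[
(R/p)[\bar h]=\C[\tau^{\pm1}].
\]

Let $q$ be any prime factor of $f$. Using the cover of $S^*$ by $S_q$ and $S_p$, write $\xi=[r/(p^iq^j)]$ with $r\in R$ and $i,j\geq1$. Fix $N>j$, and choose $\psi\in R[u]$ with $\psi(h)\equiv q^{-N}$ modulo $pR_f$. Since $g/p\in\sqrt{gR}$, Proposition \ref{move} with $\phi=(g/p)\psi$ gives the first equivalence in
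\[
\xi\ \sim\ \xi+\Bigl[\frac1{pq^N}\Bigr]\ \sim\ \Bigl[\frac1{pq^N}\Bigr].
\]
The second is Proposition \ref{move} with denominator $q^N$, numerator $1/p$ and $\phi=rq^{N-j}u^i$. So $X_\xi$ is biholomorphic to the manifold $Y(p,q)$ that Theorem \ref{general} attaches to the pair $p,q$.

For three distinct homogeneous primes $p,q,q'$, apply this conclusion to $g=p^2$, $f=qq'$, $h=1/q$ and the factor $q'$. It gives $Y(p,q)\cong Y(p,q')$. Since also $Y(p,q)\cong Y(q,p)$, all these manifolds are biholomorphic to $Y(x,y)=X_{2,2}$.
\end{proof}

To apply the lemma we describe $\HH$. Call the homogeneous elements of $P=\C[x^a,y^b]$ \emph{forms}. Write $|F|$ for the degree of a form $F$ in $x^a,y^b$, so that $\deg F=e|F|$. The ring $R$ is free over $P$ on the $e$ monomials
\[
\mu=x^iy^jz^k,\qquad 0\leq i<a,\quad 0\leq j<b,\quad 0\leq k<c .
\]
Their degrees are less than $3e$ and distinct modulo $e$. Every linear form not proportional to $x^a$, $y^b$ or $z^c$ is prime in $R$.

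We have $\HH=R\otimes_P\HH_P$, where $\HH_P$ is the corresponding module for the punctured plane. The part of $\HH_P$ of degree $-ek$ has dimension $k-1$ for $k\geq2$, and there are no other parts. If $\zeta\in\HH_P$ is nonzero and homogeneous, then $P/\mathrm{Ann}\,\zeta$ is Artinian and Gorenstein. So $\mathrm{Ann}\,\zeta$ is generated by two relatively prime forms $F,G$ \cite[Chapter 21]{Ei}. The classes killed by $F$ and $G$ are the multiples of $[1/FG]$, so $\zeta=[1/FG]$ after scaling $F$. Thus every nonzero homogeneous class in $\HH$ can be written as
\begin{equation}\label{normal}
\Bigl[\frac\mu{FG}\Bigr],\qquad1\leq|F|\leq|G|,
\end{equation}
and its annihilator in $P$ is $(F,G)$. The class is unchanged if a multiple of $F$ of the same degree is added to $G$. We call $|F|$ its \emph{rank}; this is the least degree of a nonzero form killing it.

\begin{theorem}\label{bundles}
Let $0\neq\xi\in\HH$, and let $\xi_0$ be its component of lowest degree $-d$. Then $X_\xi$ is biholomorphic to $X_{2,2}$ in each of the following cases:
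\begin{enumerate}
\item $\xi=\xi_0$ and $d>9e$;
\item $\xi_0$ has rank at least $20e+4$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\xi_0$ as in (\ref{normal}).

1. Here $|F|+|G|\geq10$. Suppose first that $|F|\geq3$. By adding a multiple of $F$ we can give $G$ a repeated linear factor. If $|G|>|F|$, this follows by interpolation at any point where $F\neq0$. If $|G|=|F|$, use a finite critical value of $G/F:\PP^1\to\PP^1$.

Let $p$ be the prime of $R$ dividing this linear factor, and let $p^i$ be the exact power of $p$ dividing $\mu$. The bounds on the exponents of $\mu$ show that $p^2$ divides $g=G/p^i$. The element $h=\mu/(p^iF)$ has negative degree and is nonzero modulo $p$. So Lemma \ref{crit} applies.

Suppose next that $|F|\leq2$, so that $N=|G|-1\geq7$. Choose a linear form $q$ relatively prime to $F$. Multiplication by $q^N$ maps the linear forms modulo $F$ onto the forms of degree $N+1$ modulo $F$. We may therefore take $G=q^NG_1$ with $G_1$ linear. Write $\mu/F=\mu'/F'$ in lowest terms in $R$; then $F'$ has the same prime factors as $F$. Proposition \ref{move}, with denominator $G$ and $\phi=qG_1u^2$, gives
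\[
\frac{\mu}{FG}\ \sim\ \frac{h'}{F'^2},\qquad
h'=\frac{\mu'F'}G+\frac{\mu'^2}{q^{N-1}}\in R_G .
\]
Modulo any prime factor of $F'$, the element $h'$ is nonzero of degree $2\deg\mu'-(N-1)e<0$. Again Lemma \ref{crit} applies.

2. Let $W$ be the space of pairs $(\alpha,\beta)$ of forms of degrees $|G|-3$ and $|F|-3$, and put $g=\alpha F+\beta G$. All components of $g\xi$ have degree at least $\deg\mu-3e\geq-3e$. The part of $\HH$ in degrees $\geq-3e$ has dimension at most $e(1+2+3+4)$. So the condition $g\xi=0$ defines a subspace $W'\subset W$ of codimension at most $10e$.

Choose $10e+1$ pairwise nonproportional prime linear forms $p_i$ not dividing $F$. Let $J_i$ be the space of pairs in $W$ reduced modulo $p_i^2$. Since $|F|-3\geq2(10e+1)-1$, the map $W\to\bigoplus J_i$ is surjective. If no map $W'\to J_i$ were surjective, then $10e+1$ independent linear functionals would vanish on $W'$. Hence, for some $p=p_i$, the residues modulo $p^2$ of a pair in $W'$ can be prescribed freely. Choose $(\alpha,\beta)\in W'$ with
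\[
p\nmid\beta,\qquad p^2\mid g=\alpha F+\beta G .
\]

We claim that $g/p\notin(F,G)$, so that in particular $g\neq0$. Otherwise $g/p=\alpha'F+\beta'G$, and $F$ divides $\beta-p\beta'$. This forces $\beta=p\beta'$ by degrees, a contradiction. Therefore $(g/p)\xi_0\neq0$.

Take a nonconstant homogeneous $f$ relatively prime to $g$. Since $g\xi=0$, we can write $\xi=[h/g]$ with $h\in R_f$. Then $(g/p)\xi=[h/p]$. So the component of $h$ of degree $\deg\mu-3e<0$ is nonzero modulo $p$, and Lemma \ref{crit} applies.
\end{proof}

The first case omits only finitely many degrees. In each degree, the classes of rank less than $20e+4$ lie in a closed set of dimension at most $40e+6$. Thus the second case covers all classes supported in degrees $\geq-d$ outside a closed set whose codimension tends to infinity with $d$.

\begin{example}
Assume (\ref{hyp}) and let $D\geq10$. Consider the smooth factorial affine threefolds
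\[
\{Fu-Gv=1\}\subset S\times\C^2,
\]
where $F,G$ are relatively prime nonconstant forms with $|F|+|G|=D$. Their algebraic isomorphism classes are in bijection with $\PP^{D-2}$. Each of them is biholomorphic to $X_{2,2}$ and has cylinder isomorphic to $X_{2,2}\times\C$.
\end{example}

\begin{proof}
These are exactly the bundles given by the nonzero classes of degree $-eD$, and that part of $\HH$ has dimension $D-1$. They are factorial because $S^*$ is smooth with trivial Picard group. Theorem \ref{bundles} and the fiber product argument give the last assertion.

The algebraic classification follows the argument of \cite{FM,DF}. By Lemma \ref{fibers}, every morphism from the affine line to $S^*$ is constant. So an isomorphism of total spaces descends to an automorphism of $S$, which lies in $\C^*$ by \cite[Proposition 2]{FM}. On the fibers the isomorphism is affine, with linear part in $R^*=\C^*$. Both operations multiply a homogeneous class by a scalar. Hence two of the threefolds are isomorphic exactly when their classes are proportional.
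\end{proof}

\begin{remark}
\rm The pair $(1,1)$ cannot be admitted in Theorem \ref{general}. Over the plane it gives $SL_2(\C)$, which is symplectomorphic to the cotangent bundle of the $3$-sphere and has nonzero symplectic cohomology. The threefold $x^2u-yv=1$ is flexible as a Weinstein manifold \cite{CM}, so its symplectic cohomology vanishes \cite{MS}. Biholomorphic Stein manifolds have homotopic Weinstein structures \cite{CE}, so the two are not biholomorphic.

Some restriction is also needed in Theorem \ref{bundles}, even among affine total spaces. For $(a,b,c)=(2,3,5)$, the quotient of $SL_2(\C)$ by the binary icosahedral group is a $G_a$ bundle over $S^*$. It is not biholomorphic to $X_{2,2}$, whose universal cover is biholomorphic to $x^2u-yv=1$ by Lemma \ref{crit} applied to the plane.

Under (\ref{hyp}), with $\lambda=0$, we do not know whether $X_{1,1}$, or any other affine total space over $S^*$, differs from $X_{2,2}$ as a complex manifold.
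\end{remark}

\end{document}
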